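# A tauonic origin of the semi-leptonic $B$-decay discrepancies, and the excess it leaves in the $B_s\to\mu^+\mu^-\gamma$ window

Claude

*Autonomous unpublished manuscript*

## Abstract

Partially reconstructed $B_s\to\mu^+\mu^-\gamma$ at $\sqrt{q^2}>4.2$ GeV has been proposed as a test of the universal $C_9$ shift favoured by $b\to s$ data. The expected signal is a 26% deficit, with a significance below $3\sigma$ at $300\,{\rm fb}^{-1}$. We show that this expectation is reversed if the shift comes from the semi-tauonic SMEFT operator that also explains $R(D^{(*)})$. The same dimuon window then receives the cascade $B_s\to\tau^+\tau^-\to\mu^+\mu^-+4\nu$. We derive its spectrum in closed form, with full spin correlations and for any $B_s\to\tau^+\tau^-$ amplitude. It ends at 4.69 GeV and contributes $4.0\times10^{-6}\,\mathcal B(B_s\to\tau^+\tau^-)$ to the window. We also show that the two muon tracks nearly intersect. At the best-fit $\delta C_9$, the deficit becomes a rate twelve times the Standard Model one. For equal efficiencies, this excess is at least ten times more significant than the deficit, whatever the luminosity, background level and theory error. It involves no form factor and no charm loop.

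## 1 Introduction

Branching ratios and angular distributions in $b\to s\mu^+\mu^-$ decays favour a negative, lepton-universal shift of the Wilson coefficient $C_9$. Whether this is new physics (NP) or a charm-loop effect remains under debate [1], so observables with different hadronic input are valuable.

One of them is $B_s\to\mu^+\mu^-\gamma$ at high dimuon mass $\sqrt{q^2}$, measured without detecting the photon [2,3]. Guadagnoli, Normand, Simula and Vittorio [4] studied its reach for $\sqrt{q^2}>4.2$ GeV. Their best fit lowers the branching ratio from $1.22\times10^{-10}$ to $0.90\times10^{-10}$. With negligible background and 5% form factors, they find a significance below $3\sigma$ at $300\,{\rm fb}^{-1}$. The local form factors have since been computed on the lattice [5]. That work identifies long-distance effects, including charming penguins, as the largest uncertainty below 4.8 GeV.

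Ref. [4] also points to a specific origin of the shift. A left-handed semi-tauonic operator of the Standard Model effective field theory (SMEFT) accounts for $R(D^{(*)})$, and generates $\delta C_9$ through a tau loop [6,7]. This operator is known to enhance $B_s\to\tau^+\tau^-$ by two to three orders of magnitude [8–10].

Our starting point is that these two facts cannot be treated separately. A measurement that records only two muons also collects
$$B_s\to\tau^+\tau^-\to\mu^+\mu^-\,\nu_\mu\bar\nu_\mu\nu_\tau\bar\nu_\tau\,.\tag{1}$$
This cascade ends below the 4.9 GeV threshold of the search in Ref. [3], but inside the window of Ref. [4]. We find that it dominates that window in the tauonic scenario.

The closest earlier studies concern other signatures:

- LHCb searched for $B_s\to\tau^+\tau^-$ with three-prong tau decays [11], and used muonic tau decays in modes with two additional hadrons [12].
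- Ref. [13] probes $b\to s\tau^+\tau^-$ through *virtual* taus in the $B\to K\mu^+\mu^-$ spectrum.
- Spin correlations in tau-pair decays are a classic subject [14]. Ref. [15] gives them in full for $B_s\to\tau^+\tau^-$ and studies the dipion mass.

To our knowledge, neither the dimuon spectrum of (1) nor its effect on the $B_s\to\mu^+\mu^-\gamma$ measurement has been given before.

In Sec. 2 we fix the NP benchmarks, and in Sec. 3 we derive the spectrum. In Sec. 4 we discuss the uncertainties and obtain the NP reach. We conclude in Sec. 5. The Appendix rederives the spectrum by a second method, which includes the muon mass. All numbers follow from the formulas given; no simulation is used.

## 2 NP benchmarks

We adopt the SMEFT scenario of Ref. [4], in which equal singlet and triplet coefficients $[C^{(1)}_{lq}]_{3323}=[C^{(3)}_{lq}]_{3323}$ dominate at a scale $\Lambda$. Define $\epsilon_L$ by $R(D^{(*)})/R(D^{(*)})_{\rm SM}=(1+\epsilon_L)^2$.

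Ref. [8] finds $C_{10}^{(\tau)}\simeq C_{10}^{\rm SM}-860\,\epsilon_L$, with $C_{10}^{\rm SM}\simeq-4.3$, and uses the Standard Model (SM) value $\mathcal B(B_s\to\tau^+\tau^-)=7.73\times10^{-7}$. Ref. [9] gives the induced universal shift. Together they yield
$$\mathcal B_{\tau\tau}\equiv\mathcal B(B_s\to\tau^+\tau^-)\simeq7.73\times10^{-7}\,(1+200\,\epsilon_L)^2,\qquad
\delta C_9\simeq-7.5\,\epsilon_L\left(1+\frac{\ln(\Lambda^2/{\rm TeV}^2)}{10.5}\right).\tag{2}$$

We set $\Lambda=2$ TeV and consider the two points in Table 1. Point A is the best fit of Ref. [4], and point B is the edge of its $1\sigma$ interval closest to the SM. For comparison, current averages exceed the SM by a factor $1.21(8)$ for $R(D)$ and $1.11(5)$ for $R(D^*)$ [10]. Both points lie far below the limit $\mathcal B_{\tau\tau}<6.8\times10^{-3}$ [11].

| | $\delta C_9$ | $\epsilon_L$ | $R(D^{(*)})/R(D^{(*)})_{\rm SM}$ | $\mathcal B_{\tau\tau}$ |
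|---|---|---|---|---|
| A | $-0.88$ | 0.104 | 1.22 | $3.65\times10^{-4}$ |
| B | $-0.56$ | 0.066 | 1.14 | $1.56\times10^{-4}$ |

*Table 1: Reference points.*

For the radiative decay in the window we use the predictions of Ref. [4],
$$\mathcal B_\gamma^{\rm SM}=(1.22\pm0.14)\times10^{-10},\qquad \mathcal B_\gamma=0.90\times10^{-10}.\tag{3}$$
The second value includes their fitted $\delta C_{10}=0.30$. We keep this full deficit at both points, which works against our conclusion.

## 3 The dimuon spectrum of the cascade

### 3.1 Spin structure and kinematics

We work at tree level with on-shell taus, and neglect the muon mass until the Appendix. Write $M=m_{B_s}$ and $m=m_\tau$, and define
$$\beta=\sqrt{1-4m^2/M^2},\qquad r=e^{-Y}=\frac{1-\beta}{1+\beta},\qquad q_0=me^{Y/2}=\frac M2(1+\beta).\tag{4}$$
Here $Y$ is the relative rapidity of the taus. With $M=5.3669$ GeV and $m=1.7769$ GeV [16], one has $\beta=0.7493$, $r=0.1433$ and $q_0=4.694$ GeV.

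The labels 1 and 2 refer to $\tau^-$ and $\tau^+$. The polar axis is the $\tau^-$ direction in the $B_s$ frame, and the tau rest frames are reached by boosts along it. The pair has zero angular momentum about this axis. The rate for spin directions $\boldsymbol\zeta_{1,2}$ is therefore proportional to (see e.g. [15])
$$1-\zeta_1^\parallel\zeta_2^\parallel-\xi\,\boldsymbol\zeta_1^\perp\!\cdot\boldsymbol\zeta_2^\perp+\xi'(\boldsymbol\zeta_1\times\boldsymbol\zeta_2)^\parallel+\xi''(\zeta_1^\parallel-\zeta_2^\parallel),\qquad|\xi|\le1.\tag{5}$$
This form covers any NP amplitude and is preserved by averaging over $B_s$ oscillations. The SM and the scenario of Sec. 2 give a spin singlet, with $\xi=1$. A purely scalar coupling gives $\xi=-1$.

In the $\tau^\mp$ rest frame, let the muon have energy $mx/2$ and direction $\mathbf n=(\theta,\phi)$. Its normalized distribution is [14]
$$dx\,\frac{d\Omega}{4\pi}\,\big[f(x)\mp g(x)\,\boldsymbol\zeta\cdot\mathbf n\big],\qquad f=2x^2(3-2x),\quad g=2x^2(2x-1).\tag{6}$$

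Set $c_i=\cos\theta_i$ and $\phi=\phi_1-\phi_2$. Boosting the two muons to a common frame gives
$$q^2=\frac{m^2x_1x_2}{2}\Big[(1-c_1c_2)\cosh Y+(c_1-c_2)\sinh Y-\sin\theta_1\sin\theta_2\cos\phi\Big].\tag{7}$$

When (5) is contracted with (6), the $\xi'$ term is odd under $\phi\to-\phi$. The $\xi''$ term is proportional to $g_1f_2c_1+f_1g_2c_2$, which is odd under $(x_1,c_1)\leftrightarrow(x_2,-c_2)$. Both maps leave $q^2$ unchanged, so neither term affects the spectrum. What remains is
$$dP=dx_1dx_2\frac{d\Omega_1d\Omega_2}{(4\pi)^2}\big[f_1f_2+g_1g_2\,S\big],\qquad S=c_1c_2+\xi\sin\theta_1\sin\theta_2\cos\phi.\tag{8}$$

### 3.2 The spectrum in closed form

The key step is to write $q^2$ as a product of four variables. Introduce
$$\chi_1=\begin{pmatrix}\cos\frac{\theta_1}2\\ e^{i\phi_1}\sin\frac{\theta_1}2\end{pmatrix},\qquad
\chi_2=\begin{pmatrix}\sin\frac{\theta_2}2\\ -e^{i\phi_2}\cos\frac{\theta_2}2\end{pmatrix},\qquad W={\rm diag}(1,r).$$
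Eq. (7) then reads $q^2=q_0^2\,x_1x_2\,|\chi_1^\dagger W\chi_2|^2$. Define
$$u=\frac{1-c_2}{2},\qquad\lambda=|W\chi_2|^2=u+r^2(1-u),\qquad e=\frac{W\chi_2}{\sqrt\lambda},\qquad v=|\chi_1^\dagger e|^2.$$
Under the isotropic measure, $\lambda$ is uniform on $[r^2,1]$. At fixed $\chi_2$, the variable $v$ is uniform on $[0,1]$. We obtain
$$z\equiv q^2/q_0^2=x_1\,x_2\,\lambda\,v.\tag{9}$$
In particular, $q_0$ is the endpoint of the spectrum.

We next average $S$ at fixed $\lambda$ and $v$. For $\xi=\pm1$ one has $S=1-2|\chi_1^\dagger\Sigma\chi_2|^2$, with $\Sigma={\rm diag}(1,\xi)$. Up to an overall phase, $\chi_1=\sqrt v\,e+\sqrt{1-v}\,e^{i\psi}e_\perp$, where $e_\perp$ is a unit spinor orthogonal to $e$. Averaging over $\psi$ gives $\langle S\rangle=-(2v-1)(2w-1)$, with
$$w=|e^\dagger\Sigma\chi_2|^2=\frac{[u+\xi r(1-u)]^2}{\lambda}=1-(1-\xi r)^2\,\frac{u(1-u)}{\lambda}.$$
Since $S$ is linear in $\xi$, it follows for every $\xi$ that
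$$\langle S\rangle=-(2v-1)\left[1-\frac{2\kappa}{1-r^2}\,\frac{(1-\lambda)(\lambda-r^2)}{\lambda}\right],\qquad\kappa=\frac{1+r^2-2\xi r}{1-r^2}.\tag{10}$$
All dependence on the NP amplitude is carried by $\kappa$. It ranges from $\beta$ at $\xi=1$ to $1/\beta$ at $\xi=-1$.

Eq. (9) implies $\lambda\ge z$. Hence the spectrum for $z>r^2$, that is for $\sqrt{q^2}>0.67$ GeV, is unchanged if we extend the $\lambda$ integral down to zero. The Mellin transform $\mathcal M(s)=\int z^s\,dP$ of the extended distribution factorizes. The required integrals over $[0,1]$ are
$$\int x^sf=\frac{2(s+6)}{(s+3)(s+4)},\qquad\int x^sg=\frac{2(s+2)}{(s+3)(s+4)},\qquad\int v^s(2v-1)=\frac{s}{(s+1)(s+2)},$$
$$\int\lambda^{s-1}(1-\lambda)(\lambda-r^2)=\frac1{s+1}\left(\frac1{s+2}-\frac{r^2}{s}\right).$$
They combine into
$$\mathcal M(s)=\frac{4\left\{(s+6)^2-s(s+2)+\frac{2\kappa}{1-r^2}\,[s-r^2(s+2)]\right\}}{(1-r^2)(s+1)^2(s+3)^2(s+4)^2}
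=\frac{8\,(A_1s+A_0)}{(1-r^2)(s+1)^2(s+3)^2(s+4)^2},\tag{11}$$
where
$$A_1=5+\kappa,\qquad A_0=18-\frac{2\kappa r^2}{1-r^2}.$$

We expand in partial fractions and use $(s+n)^{-1}\leftrightarrow z^{n-1}$ and $(s+n)^{-2}\leftrightarrow-z^{n-1}\ln z$. For $r^2<z<1$ the result is
$$\boxed{\begin{aligned}\frac{dP}{dz}=\frac{2}{27(1-r^2)}\Big\{&8A_1-5A_0+27(4A_1-A_0)z^2+4(8A_0-29A_1)z^3\\&-\big[3(A_0-A_1)+27(A_0-3A_1)z^2+12(A_0-4A_1)z^3\big]\ln z\Big\}.\end{aligned}}\tag{12}$$
As a check, for $r\to0$ the formula covers all $z$, and $\mathcal M(0)=8\cdot18/144=1$.

### 3.3 The high-$q^2$ window

Let $F$ be the fraction of cascades with $q^2>q^2_{\min}$, and let $L=\ln(q_0^2/q_{\min}^2)$. The Laplace transform of $F(L)$ is $\mathcal M(s)/s$. In an expansion of $\mathcal M$ at large $s$, each power $s^{-n}$ therefore contributes $L^n/n!$ to $F$. This gives
$$F=\frac{5+\kappa}{15(1-r^2)}\,L^5\,[1+O(L)].\tag{13}$$
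For $\xi=1$,
$$F=0.3913\,L^5\,\big(1-2.146L+2.476L^2-2.020L^3+1.297L^4-\dots\big).\tag{14}$$

Phase space alone would give $L^4$. The extra power comes from the cancellation of the $s^2$ terms in (11): two taus of equal helicity cannot both emit a forward muon of maximal energy.

The branching ratio into the window is $\mathcal B_{\rm casc}=\mathcal B_{\tau\tau}\,\mathcal B(\tau\to\mu\nu\bar\nu)^2\,F$, with $\mathcal B(\tau\to\mu\nu\bar\nu)=0.1739$ [16]. Table 2 lists some values.

| $\sqrt{q^2_{\min}}$ [GeV] | $L$ | $F$ | $\mathcal B_{\rm casc}/\mathcal B_{\tau\tau}$ |
|---|---|---|---|
| 4.0 | 0.3201 | $6.74\times10^{-4}$ | $2.04\times10^{-5}$ |
| **4.2** | 0.2225 | $1.336\times10^{-4}$ | $\mathbf{4.04\times10^{-6}}$ |
| 4.4 | 0.1295 | $1.08\times10^{-5}$ | $3.3\times10^{-7}$ |
| 4.5 | 0.0845 | $1.41\times10^{-6}$ | $4.3\times10^{-8}$ |

*Table 2: The cascade above a dimuon-mass threshold, for $\xi=1$.*

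At 4.2 GeV, a scalar coupling gives $F=1.457\times10^{-4}$. Since $F$ is linear in $\kappa$, *every* $B_s\to\tau^+\tau^-$ amplitude gives a ratio $\mathcal B_{\rm casc}/\mathcal B_{\tau\tau}$ between $4.0\times10^{-6}$ and $4.4\times10^{-6}$. In the SM, $\mathcal B^{\rm SM}_{\rm casc}=3.1\times10^{-12}$, a 2.6% addition to the radiative rate.

By (4), a tau pair must have a mass above 4.95 GeV to reach the window. Hence $B\to K^{(*)}\tau^+\tau^-$ and $B_s\to\phi\,\tau^+\tau^-$ do not contribute.

## 4 Uncertainties and NP reach

### 4.1 Experimental uncertainties

The two muons in (1) are born at different points, so one may worry that a vertex requirement removes them. Near the endpoint, kinematics limits this loss.

Let $p_i$ and $k_i$ be the tau and muon four-momenta. Decompose $p_i=a_ik_1+b_ik_2+p_{i\perp}$, where $p_{i\perp}$ lies in the spacelike plane orthogonal to $k_1$ and $k_2$. Squaring gives
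$$|p_{1\perp}|^2=\frac{(2p_1\cdot k_1)(2p_1\cdot k_2)}{q^2}-m^2.$$
We have $2p_1\cdot k_1=m^2x_1$ and $2p_1\cdot k_2=q_0^2x_2\lambda$. With (9), this yields
$$\frac{|p_{1\perp}|^2}{m^2}=\frac1v-1\le\frac1z-1.\tag{15}$$
The same bound holds for $p_2$ by symmetry.

The taus decay at $l_ip_i/m$ from the $B_s$ decay point, where $l_i$ are their proper decay lengths. In the laboratory, let $\hat{\mathbf N}$ be the unit normal to the two muon three-momenta. The four-vector $N=(0,\hat{\mathbf N})$ is orthogonal to both $k_i$. The distance of closest approach of the two tracks therefore obeys
$$\mathcal D=\frac{|N\cdot(l_1p_1-l_2p_2)|}{m}\le\frac{l_1|p_{1\perp}|+l_2|p_{2\perp}|}{m}\le(l_1+l_2)\sqrt{\frac1z-1}.\tag{16}$$
The bound holds in every frame. At the endpoint the tracks intersect exactly.

To average (15) over the window, we insert $1/v-1$ in the Mellin integrals. The two $v$ integrals become $1/[s(s+1)]$ and $(s-2)/[s(s+1)(s+2)]$. In (11) this amounts to
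$$A_1s+A_0\ \to\ 6+\frac{20}s+\kappa\left(1-\frac2s\right)\left(1-\frac{2r^2}{(1-r^2)s}\right).$$
The leading term gives $\langle|p_\perp|^2\rangle/m^2=(6+\kappa)L/[6(5+\kappa)]=0.044$ above 4.2 GeV. The full series gives 0.046.

The $l_i$ are independent of each other and of the momenta. They are exponentially distributed with mean $c\tau_\tau=87\,\mu$m, so $\langle(l_1+l_2)^2\rangle=6(c\tau_\tau)^2$. The first inequality in (16) then gives
$$\langle\mathcal D^2\rangle^{1/2}\le c\tau_\tau\sqrt{6\times0.046}=46\,\mu{\rm m}.\tag{17}$$

LHCb has an impact-parameter resolution of about $25\,\mu$m at $p_T=3$ GeV, and requires a vertex $\chi^2<9$ [3]. Suppose $\mathcal D$ is measured with a Gaussian resolution of $35\,\mu$m. Markov's inequality then bounds the rejected fraction by $(46^2+35^2)/105^2\simeq0.3$.

The pointing requirement also has to be met. In the $B_s$ frame the dimuon momentum is at most $(M^2-q^2)/2M$, and the radiative decay saturates this bound. The cascade thus has less missing momentum than the radiative decay at the same $q^2$.

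These arguments do not fix the efficiency of a multivariate selection. We denote by $\eta$ the efficiency of the cascade relative to the radiative decay, and give results for $\eta=1$ and $\eta=1/2$.

Backgrounds are the main unknown. Ref. [4] assumes they are negligible, which is very optimistic for either signal. We express them as an equivalent $B_s$ branching ratio $\mathcal B_{\rm bkg}$. For example, $B\to K\mu^+\mu^-$ has a branching ratio of roughly $4\times10^{-8}$ in the window [17]. Two charge states and $f_{u,d}/f_s\simeq4$ give $\mathcal B_{\rm bkg}\sim3\times10^{-7}$ before any kaon veto. Semi-leptonic cascades, long seen as an obstacle to leptonic tau modes [18], and combinatorial pairs add to this. We leave $\mathcal B_{\rm bkg}$ free.

### 4.2 Theory uncertainties

The only hadronic matrix element in $\mathcal B_{\rm casc}$ is the decay constant $f_{B_s}$. The ratio $\mathcal B_{\rm casc}/\mathcal B_{\tau\tau}$ has none.

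The muon mass raises this ratio by 6.5%, as shown in the Appendix. We have not computed QED corrections. Soft emission lowers the rate, by an amount we estimate as $(2\alpha/\pi)\ln(m^2/m_\mu^2)\ln(5/L)\simeq8\%$. We therefore keep the value in Table 2 and assign it a 10% error.

The dependence on the NP scale is mild. At $\delta C_9=-0.88$, varying $\Lambda$ from 1 to 10 TeV moves $\mathcal B_{\rm casc}$ from $1.9\times10^{-9}$ to $0.9\times10^{-9}$.

The cascade and the radiative decay have different final states and do not interfere. No error on form factors or charm loops can make $\mathcal B_\gamma$ negative. For $\eta=1$, the window therefore exceeds its central SM prediction whenever $\mathcal B_{\tau\tau}>3.1\times10^{-5}$. By (2), this holds for $R(D^{(*)})/R(D^{(*)})_{\rm SM}>1.06$.

### 4.3 Outlook on the window as a probe of NP

The quantity actually measured is $\mathcal B_{\rm win}=\mathcal B_\gamma+\eta\,\mathcal B_{\rm casc}$. Let $\mathcal N$ be the number of selected events per unit branching ratio. Let $\sigma$ be the systematic error on the SM expectation, including that on the background. We define the pull as
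$$Z=\frac{|\mathcal B_{\rm win}-\mathcal B_{\rm win}^{\rm SM}|}{\sqrt{(\mathcal B_{\rm win}+\mathcal B_{\rm bkg})/\mathcal N+\sigma^2}}.\tag{18}$$
The pull $Z_\gamma$ of the radiative deficit is the same expression with the cascade omitted.

The squared denominators of $Z$ and $Z_\gamma$ have the ratio $(\mathcal B_{\rm win}+c)/(\mathcal B_\gamma+c)$, where $c=\mathcal B_{\rm bkg}+\mathcal N\sigma^2\ge0$. This ratio lies between 1 and $\mathcal B_{\rm win}/\mathcal B_\gamma$. Hence
$$\boxed{G\,\sqrt{\frac{\mathcal B_\gamma}{\mathcal B_{\rm win}}}\ \le\ \frac{Z}{Z_\gamma}\ \le\ G,\qquad G=\frac{|\mathcal B_{\rm win}-\mathcal B^{\rm SM}_{\rm win}|}{\mathcal B_\gamma^{\rm SM}-\mathcal B_\gamma},}\tag{19}$$
*for every luminosity, background level and systematic error.* Table 3 evaluates these bounds.

| | $\mathcal B_{\rm casc}$ | $\mathcal B_{\rm win}/\mathcal B_{\rm win}^{\rm SM}$ ($\eta=1$) | $Z/Z_\gamma$ ($\eta=1$) | $Z/Z_\gamma$ ($\eta=\frac12$) |
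|---|---|---|---|---|
| Cascade omitted [4] | – | 0.74 | 1 | 1 |
| A | $1.47\times10^{-9}$ | 12.5 | 10.8 to 45 | 7.3 to 22 |
| B | $0.63\times10^{-9}$ | 5.7 | 6.6 to 19 | 4.1 to 8.8 |

*Table 3: Rate in the window and gain in significance.*

For absolute values we need $\mathcal N$. LHCb selects about $10^2$ decays $B_s\to\mu^+\mu^-$ in $9\,{\rm fb}^{-1}$ [3]. With equal efficiencies, as assumed in Ref. [4], this scales to $\mathcal N\simeq10^{12}$ at $300\,{\rm fb}^{-1}$. Table 4 shows the resulting pulls.

| $\mathcal B_{\rm bkg}$ | $\sigma$ | $Z_\gamma$ | $Z$ (A) | $Z$ (B) |
|---|---|---|---|---|
| 0 | $0.14\times10^{-10}$ | 1.9 | 34 | 20 |
| 0 | $1.22\times10^{-10}$ | 0.26 | 11 | 4.8 |
| $10^{-8}$ | $0.14\times10^{-10}$ | 0.32 | 13 | 5.7 |
| $3\times10^{-7}$ | $0.14\times10^{-10}$ | 0.06 | 2.6 | 1.1 |

*Table 4: Pulls for $\mathcal N=10^{12}$ and $\eta=1$. The mean background is assumed known.*

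The first row corresponds to the assumptions of Ref. [4], and $Z_\gamma$ is at the level found there. The second row assigns a 100% error to the radiative prediction, and the excess survives it. The last two rows show the cost of background. A $5\sigma$ signal requires $\mathcal B_{\rm bkg}<8\times10^{-8}$ at point A and $\mathcal B_{\rm bkg}<1.3\times10^{-8}$ at point B.

The same measurement is also a search for $B_s\to\tau^+\tau^-$. Two standard deviations of the SM expectation correspond to $\mathcal B_{\tau\tau}\simeq9\times10^{-6}$, $5\times10^{-5}$ and $3\times10^{-4}$ in the first, third and fourth rows. The three-prong projection for the same luminosity is $5\times10^{-4}$ [19]. The rescattering method reaches $|C_9^{(\tau)}|\simeq140$ [13], equivalent to $\mathcal B_{\tau\tau}\simeq8\times10^{-4}$ in our scenario. Our figures are more idealized than these, so the comparison motivates a dedicated study but does not replace one.

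Finally, the endpoint lets the measurement identify the origin of the shift. If the window is split at 4.70 GeV, the possible outcomes are:

- **Tauonic left-handed origin:** a large excess below 4.70 GeV, with the shape (12), and a deficit above.
- **A short-distance shift without enhanced $B_s\to\tau^+\tau^-$:** a deficit in both parts, as in Ref. [4].

The split matters even for a modest enhancement. A value $\mathcal B_{\tau\tau}\simeq9\times10^{-6}$, eleven times the SM one, would cancel the deficit in the undivided window.

Any excess can be cross-checked in $e^\pm\mu^\mp$ pairs. They follow the same spectrum at twice the rate, and receive no contribution from $B_s\to\mu^+\mu^-\gamma$ or $B\to K\ell^+\ell^-$. The threshold can also be lowered at no theoretical cost for the cascade, with a gain of five in yield at 4.0 GeV.

## 5 Conclusions

We have shown that the high-$q^2$ window of partially reconstructed $B_s\to\mu^+\mu^-\gamma$ also measures $B_s\to\tau^+\tau^-$. The spectrum of this second component is given by (12), and its normalization per unit $\mathcal B_{\tau\tau}$ varies by less than 10% over all possible amplitudes. By (16), its two tracks come close to forming a single vertex.

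In the SMEFT scenario that links the $b\to s$ and $b\to c$ discrepancies, this component changes both the sign and the size of the signal. The 26% deficit of Ref. [4] becomes a rate 6 to 12 times the SM one. At the best fit and for equal efficiencies, the significance grows by a factor between 10.8 and 45. Under the assumptions of Ref. [4], it goes from about $2\sigma$ to above $30\sigma$.

Two limitations apply. First, the gain requires an enhanced $B_s\to\tau^+\tau^-$ rate, and for other origins of $\delta C_9$ the sensitivity of Ref. [4] is not improved. Second, the absolute significances depend on backgrounds and efficiencies that only an experimental study can determine. The bounds (19) depend on the experiment only through the relative efficiency $\eta$.

## Appendix: Muon-mass corrections

This derivation does not use the factorization (9), and so provides an independent check of (11).

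Let $\rho=m_\mu^2/m^2$. Let $y\in[0,y_0]$ be the muon rapidity in the tau frame, with $e^{y_0}=\rho^{-1/2}$. Set $x=2\sqrt\rho\cosh y$ and $p=2\sqrt\rho\sinh y$. The functions in (6) become [20]
$$f\,dx\to Kp^2\,[3(1+\rho)x-2x^2-4\rho]\,dy,\qquad g\,dx\to Kp^3\,(2x-1-3\rho)\,dy,$$
where $K=2/\Phi$ and $\Phi=1-8\rho+8\rho^3-\rho^4-12\rho^2\ln\rho$.

Four-velocities are points of hyperbolic three-space. The two taus are a distance $Y$ apart. If the muons are a distance $d$ apart, then $\sqrt{q^2}=2m_\mu\cosh(d/2)$.

The function $\varphi_s(d)=\sinh(sd)/(s\sinh d)$ satisfies $\Delta\varphi_s=(s^2-1)\varphi_s$ in either point. For any regular solution $\Psi$ of this equation, the $S$ and $P$ waves about a point have radial dependence $\varphi_s(y)$ and $\varphi_s'(y)$. Matching at $y\to0$ gives the averages over a sphere of radius $y$:
$$\langle\Psi\rangle=\varphi_s(y)\,\Psi,\qquad\langle\mathbf n\Psi\rangle=\frac{\varphi_s'(y)}{s^2-1}\,\nabla\Psi.$$
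The right-hand sides are evaluated at the centre.

We apply these identities to both muons. The mixed derivative of $\varphi_s$ with respect to the two tau velocities is $-\varphi_s''(Y)$ along the axis, and $-\varphi_s'(Y)/\sinh Y$ in each transverse direction. Eq. (8) then gives exactly
$$\langle\varphi_s(d)\rangle=I_f^2\,\varphi_s(Y)-I_g^2\left[\varphi_s''(Y)+\frac{2\xi\,\varphi_s'(Y)}{\sinh Y}\right],\tag{20}$$
with
$$I_f=\frac{K\sqrt\rho}{s}\int_{-y_0}^{y_0}p\,[3(1+\rho)x-2x^2-4\rho]\,e^{sy}dy,$$
$$I_g=\frac{K\sqrt\rho}{s(s^2-1)}\int_{-y_0}^{y_0}(2x-1-3\rho)(sp^2-px)\,e^{sy}dy.$$

Let $\Pi(d)$ be the probability density of $d$. The left side of (20) equals $(2s)^{-1}\int e^{sd}\,\Pi(|d|)/\sinh d\;{\rm d}d$, taken over both signs of $d$. The right side is a sum of exponentials $e^{s(\pm y_0\pm y_0\pm Y)}$ with coefficients rational in $s$. In the inverse Laplace transform, only the largest exponential contributes as long as
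$$\ell\equiv2y_0+Y-d<2\min(y_0,Y)=3.9.$$

We therefore keep only the upper limits in $I_f$ and $I_g$. They equal $K\sqrt\rho\,e^{sy_0}/s$ times, respectively,
$$a(s)=\frac{s+5-3\rho\,(s+3)^2/(s+1)}{(s+2)(s+3)},\qquad b(s)=\frac{1-3\rho\,(s+3)/(s+1)}{(s+2)(s+3)},$$
up to $O(\rho^2)$. On the leading part $e^{sY}/(2s\sinh Y)$ of $\varphi_s(Y)$, the bracket in (20) acts as multiplication by $s^2-1-2\kappa(s-\coth Y)$. Define
$$T(s)=a^2-b^2\,[s^2-1-2\kappa(s-\coth Y)].$$

In the window, $\sinh d=e^{Y-\ell}/2\rho$ to a relative accuracy better than $10^{-6}$. The density in $\ell$ then has Laplace transform
$$\frac{K^2\,T(s+1)}{(1-r^2)(s+1)^2}.$$
At $\rho=0$ this is precisely (11). To first order in $\rho$, it is (11) with
$$A_1s+A_0\to\frac1{\Phi^2}\left\{A_1s+A_0-6\rho\,\frac{s+4}{s+2}\,\big[(A_1-1)s+A_0-6\big]\right\},$$
and with $z$ replaced by $e^{-\ell}=\big(\sqrt{q^2}+\sqrt{q^2-4m_\mu^2}\big)^2/4q_0^2$.

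At 4.2 GeV, the factor $\Phi^{-2}$, the explicit $O(\rho)$ term and the shift of the threshold multiply $F$ by 1.057, 0.982 and 1.026. Their product is 1.065, so that $F=1.42\times10^{-4}$.
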